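\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Sn}{S_{n,\epsilon_n}}
\newcommand{\Yb}{\overline{Y}}

\title[Equilibrium chaos for the Kac model with exclusion]
{A Short Proof of Equilibrium Chaos for the Kac Model with Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Kac model with exclusion of Carlen and Wennberg, $n$ particles
share a fixed total energy, and no two energies may come closer than a
prescribed distance. In equilibrium all allowed configurations are
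equally likely. We give a short proof of their theorem that the
equilibrium measures are chaotic, with exponentially distributed gaps.
The equilibrium configuration and an independent sample from the
limiting density are built from the same exponential variables and
compared particle by particle. This yields the rate $n^{-1/2}$, with an
explicit constant, for every $n\geq2$. The original statement about gaps
needs one correction: the exponential law holds for a gap of given rank,
while the gap containing a given energy has a length-biased law. We
prove both limits.
\end{abstract}

\maketitle

\section{Introduction}

Kac~\cite{Kac1956} derived a spatially homogeneous Boltzmann equation
from a random walk of $n$ particles on a surface of constant energy. His
derivation rests on \emph{chaos}: the particles are tied together by the
conservation law, but become independent as $n$ grows. For Fermions the
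expected kinetic equation is that of Uehling and Uhlenbeck~\cite{UU1933},
and Colangeli, Pezzotti and Pulvirenti~\cite{CPP2015} studied a Kac model
in which exclusion is imposed through cells in phase space. Carlen and
Wennberg~\cite{CW} proposed a model without cells, in which the energies
must keep a minimal distance from each other.

This note concerns their main theorem, \cite[Theorem~2.1]{CW}, which
describes the equilibrium of that model for large $n$. (All references to
statements in \cite{CW} are to the arXiv version.) We begin by recalling
the setting.

\subsection{The exclusion rule and detailed chaos}

Choose units in which the mean energy per particle is $1$. For $n\geq2$
and $\alpha_n\in[0,2[$ the state space is
\[
\Sn:=\Big\{(x_1,\dots,x_n)\in\R_+^n\ :\ \sum_{i=1}^n x_i=n,\quad
|x_i-x_k|>\epsilon_n\ \text{ for } i\neq k\Big\},
\qquad \epsilon_n:=\frac{\alpha_n}{n-1}\,.
\]
In terms of an unscaled total energy $E_n$ and minimal distance
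$\epsilon$, one has $\alpha_n=\epsilon n(n-1)/E_n$. A collision
redistributes the energy of a random pair uniformly, and is suppressed if
the outcome lies outside $\Sn$. The \emph{equilibrium measure} is the
uniform probability measure on $\Sn$. Throughout,
\[
\alpha_n\to\alpha\in\,]0,2[\,,\qquad
\beta_n:=1-\frac{\alpha_n}{2}\,,\qquad \beta:=1-\frac{\alpha}{2}\,.
\]

\begin{defi}
A sequence of symmetric probability measures on $\Sn$ is
\emph{$(\alpha,f)$-chaotic} if, under these measures, the empirical
distribution $\mu_n:=\frac1n\sum_{i=1}^n\delta_{x_i}$ tends weakly to
$f(x)\di x$ in probability.
\end{defi}

Whether a collision succeeds depends on the room between neighboring
energies, which the limit of $\mu_n$ does not determine. Write
$x_{(1)}<\dots<x_{(n)}$ for the ordered energies, and call
\[
\zeta_j:=x_{(j+1)}-x_{(j)}-\frac{\alpha}{n-1}\,,\qquad 1\leq j\leq n-1,
\]
the \emph{gap of rank $j$}. Carlen and Wennberg call a chaotic sequence
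\emph{chaotic in detail} if the gap at each energy $x$, measured in units
of $\alpha/(n-1)$, is asymptotically exponential with rate
$\alpha f(x)/(1-\alpha f(x))$.

The gap at energy $x$ has two meanings in \cite{CW}. In the proof of the
main theorem \cite[Section~3.2]{CW} it is the gap of deterministic rank
$\lfloor n\int_0^xf\rfloor$. In \cite[Definition~1.2]{CW} it is the gap of
the random interval that contains $x$. There are thus three questions
about the equilibrium measures:

\smallskip
\noindent{\it (1)} What is the limit of $\mu_n$, and how fast is it
approached?

\smallskip
\noindent{\it (2)} What is the limit law of a gap of given rank?

\smallskip
\noindent{\it (3)} What is the limit law of the gap containing a given
energy?
\smallskip

The three parts of Theorem~\ref{main} answer these in turn. Parts (i) and
(ii) give the theorem of Carlen and Wennberg in the sense in which they
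prove it, with a sharper error bound. Part (iii) shows that the two
meanings lead to different laws. \emph{If Definition~1.2 of \cite{CW} is
read literally, the assertion about gaps in their theorem is therefore
false}, and (iii) is the statement that replaces it.

The proof in \cite{CW} passes through a general theorem on
``pre-chaotic'' sequences. Five lemmas control a random quantile function
by covariance estimates and a truncation at high energies, and the
extraction of the rate from them is left to the reader. In
Section~\ref{sec:emp} we instead place each particle next to a member of
an independent sample from the limiting density. The only probabilistic
estimate needed for the rate is then the variance of a sample mean, and
that section alone proves (i) and (ii). Part (iii) is proved in
Section~\ref{sec:gap}. The general theorem of \cite{CW} is not used, but
it too has a short proof, which we record in Section~\ref{sec:general}.

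The tools are classical. Removing the excluded length from a system of
hard rods goes back at least to Tonks~\cite{Tonks1936}. The closest use
of this device that we know of is by Gavish, Nyquist and
Peletier~\cite{GNP}, who, building on Rost~\cite{Rost1984}, express it
through quantile functions and obtain large deviation principles for
Brownian hard rods. Its discrete form is the addition of a staircase to
an integer partition; see DeSalvo and Pak~\cite[Section~8]{DP}. For proofs
of chaos by coupling with independent particles see
Sznitman~\cite{Sznitman1991}, and for chaos of independent variables
rescaled to a fixed energy see Cortez and Tossounian~\cite{CT}. We also
use the standard transport estimate for an independent sample
\cite[Chapter~3]{BL} and R\'enyi's description of exponential
spacings~\cite{Renyi1953}. Whatever is needed from these sources is
proved below.

\section{The empirical distribution in equilibrium}
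\label{sec:emp}

The Kantorovich--Rubinstein distance between probability measures on
$\R_+$ with finite means is
\[
W_1(\mu,\nu):=\sup\Big\{\int\chi\,\di\mu-\int\chi\,\di\nu\ :\
\chi\text{ is $1$-Lipschitz}\Big\}.
\]
Define an increasing bijection $\phi:[0,1[\,\to\R_+$, a distribution
function $F$ and its density $f_\alpha$ by
\[
\phi(\xi):=\beta\log\frac1{1-\xi}+\alpha\xi\,,\qquad
F:=\phi^{-1},\qquad f_\alpha:=F'=\frac1{\phi'\circ\phi^{-1}}\,.
\]
Since $1/f_\alpha=\beta/(1-F)+\alpha$, the rate required by detailed
chaos is
\begin{equation}\label{lambda}
\lambda(x):=\frac{\alpha f_\alpha(x)}{1-\alpha f_\alpha(x)}
=\frac{\alpha(1-F(x))}{\beta}\,.
\end{equation}

\begin{thm}\label{main}
Let $(x_1,\dots,x_n)$ be uniformly distributed on $\Sn$, with
$\alpha_n\to\alpha\in\,]0,2[$.

\smallskip
\noindent{\rm (i)} The sequence is $(\alpha,f_\alpha)$-chaotic, and for
all $n\geq2$ and $\delta>0$,
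\begin{equation}\label{rate}
\Pe\big[W_1(\mu_n,f_\alpha\di x)>\delta\big]\leq
\frac1\delta\Big(\frac{3}{\sqrt n}+|\alpha_n-\alpha|\Big).
\end{equation}

\noindent{\rm (ii)} Let $x\geq0$, and let $j_n\in\{1,\dots,n-1\}$ be
deterministic with $j_n/n\to F(x)$. Then for $r\geq0$,
\[
\lim_{n\to\infty}\Pe\big[(n-1)\zeta_{j_n}/\alpha>r\big]=e^{-\lambda(x)r}.
\]

\noindent{\rm (iii)} Let $x>0$, and let $J$ be the number of particles in
$[0,x]$. With probability tending to one $1\leq J\leq n-1$, so that
$x_{(J)}\leq x<x_{(J+1)}$, and for $r\geq0$,
\[
\lim_{n\to\infty}\Pe\big[(n-1)\zeta_{J}/\alpha>r\big]
=\big(1+\alpha f_\alpha(x)\,r\big)\,e^{-\lambda(x)r}.
\]
\end{thm}

The bound stated in \cite{CW} has $C/\sqrt n+\frac32|\alpha_n-\alpha|$ in
the parentheses, for an unspecified $C$ and large $n$, so it follows from
\eqref{rate}. The point $x=0$ is omitted in (iii) because it never lies
between two particles.

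\subsection{Representation by independent exponential variables}

Let $Y_1,Y_2,\dots$ be independent exponential variables of mean $1$. For
given $n$, set
\[
\Yb:=\frac1n\sum_{i=1}^nY_i\,,\qquad R_i:=\#\{k\leq n\ :\ Y_k<Y_i\}.
\]

\begin{lm}\label{rep}
The vector with coordinates
\begin{equation}\label{xi}
x_i:=\beta_n\frac{Y_i}{\Yb}+\alpha_n\frac{R_i}{n-1}\,,\qquad 1\leq i\leq n,
\end{equation}
is uniformly distributed on $\Sn$.
\end{lm}

\begin{proof}
The joint density of the $Y_i$ depends only on their sum, so
$y=(\beta_nY_i/\Yb)_{i\leq n}$ is uniform on the simplex
$\{y\in\R_+^n:\sum y_i=n\beta_n\}$. Ignoring ties, split both this simplex
and $\Sn$ into $n!$ pieces according to the order of the coordinates. On
each piece of the simplex, $y\mapsto(y_i+\epsilon_nR_i)_{i\leq n}$ is a
translation. It fixes the smallest coordinate, widens each spacing by
$\epsilon_n$, and raises the sum by $\epsilon_n\binom n2=n-n\beta_n$.
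Hence it maps the piece onto the corresponding piece of $\Sn$, preserving
surface measure.
\end{proof}

In the proof of Theorem~\ref{main} the configuration is always given by
\eqref{xi}.

\subsection{Chaoticity via coupling}

The variables $U_i:=1-e^{-Y_i}$ are independent and uniform on $[0,1]$.
Therefore
\[
X_i:=\phi(U_i)=\beta Y_i+\alpha U_i
\]
are independent with density $f_\alpha$. Comparison with \eqref{xi}
explains the form of $\phi$: for large $n$, $\Yb$ is close to $1$ and
$R_i/(n-1)$ is close to $U_i$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Subtracting,
\[
x_i-X_i=\beta\,\frac{Y_i}{\Yb}\,(1-\Yb)
+\alpha\Big(\frac{R_i}{n-1}-U_i\Big)
+(\alpha_n-\alpha)\Big(\frac{R_i}{n-1}-\frac{Y_i}{2\Yb}\Big).
\]
The averages over $i$ of $Y_i/\Yb$ and $R_i/(n-1)$ are exactly $1$ and
$1/2$. The variance of $\Yb$ is $1/n$. Given $U_i$, the variable $R_i$ is
binomial with parameters $n-1$ and $U_i$, so $R_i/(n-1)$ has conditional
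mean $U_i$ and conditional variance at most $1/(4(n-1))$. Let $\nu_n$ be
the empirical distribution of $X_1,\dots,X_n$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{couple}
\Ee\,W_1(\mu_n,\nu_n)\leq\frac1n\sum_{i=1}^n\Ee|x_i-X_i|
\leq\frac{\beta}{\sqrt n}+\frac{\alpha}{2\sqrt{n-1}}+|\alpha_n-\alpha|\,.
\end{equation}

Let $F_n$ be the distribution function of $\nu_n$. For $1$-Lipschitz
$\chi$,
\[
\int\chi\,\di\nu_n-\int\chi f_\alpha\,\di x
=\int_0^\infty\chi'\,(F-F_n)\,\di x\leq\int_0^\infty|F-F_n|\,\di x\,.
\]
Since $nF_n(x)$ is binomial with parameters $n$ and $F(x)$, the
substitution $x=\phi(\xi)$ gives
\begin{equation}\label{iid}
\Ee\,W_1(\nu_n,f_\alpha\di x)
\leq\int_0^1\sqrt{\frac{\xi(1-\xi)}{n}}\,
\Big(\frac{\beta}{1-\xi}+\alpha\Big)\di\xi
=\frac{\pi}{2\sqrt n}\Big(\beta+\frac\alpha4\Big).
\end{equation}
Add \eqref{couple} and \eqref{iid}, and use $\beta+\alpha/2=1$ and
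$n-1\geq n/2$:
\[
\Ee\,W_1(\mu_n,f_\alpha\di x)\leq
\frac{\sqrt2+\pi/2}{\sqrt n}+|\alpha_n-\alpha|\,.
\]
As $\sqrt2+\pi/2<3$, Markov's inequality gives \eqref{rate}. Chaoticity
follows, because convergence in $W_1$ implies weak convergence.
\end{proof}

\subsection{Detailed chaoticity for gaps of given rank}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $Y_{(1)}<\dots<Y_{(n)}$ be the ordered sample, put $Y_{(0)}:=0$, and
define
\[
Z_j:=(n-j)\big(Y_{(j+1)}-Y_{(j)}\big),\qquad 0\leq j\leq n-1.
\]
The ordered sample has density $n!\,e^{-\sum y_i}$ on the cone
$0<y_1<\dots<y_n$. The linear map defining the $Z_j$ takes this cone
bijectively onto $]0,\infty[^n$ and preserves the sum of the coordinates.
Hence the $Z_j$ are independent exponential variables of mean $1$, with
sum $n\Yb$. By \eqref{xi},
\begin{equation}\label{ordered}
x_{(j)}=\beta_n\frac{Y_{(j)}}{\Yb}+(j-1)\epsilon_n\,,
\end{equation}
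and so
\begin{equation}\label{gap}
\frac{n-1}{\alpha}\,\zeta_j
=\frac{\beta_n(n-1)}{\alpha(n-j)\Yb}\,Z_j+\frac{\alpha_n-\alpha}{\alpha}\,.
\end{equation}
If $j/n\to F(x)$, the coefficient of $Z_j$ tends to $1/\lambda(x)$, by
\eqref{lambda} and the law of large numbers, and the last term tends to
$0$. Thus \eqref{gap} converges in law to an exponential variable of rate
$\lambda(x)$.
\end{proof}

\section{The gap containing a given energy}
\label{sec:gap}

A long interval is more likely than a short one to contain a given point.
This is the waiting time paradox \cite[Section~I.4]{Feller}, and it is
why $Z_J$ is not asymptotically exponential although every $Z_j$ is
exponential. To compute the bias, we write the event $J=j$ as the event
that $Z_{j+1}+\dots+Z_{n-1}$ falls in a short interval, on which its
density is almost constant.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Write $\xi=F(x)\in\,]0,1[$ and $\lambda=\lambda(x)$. Almost surely
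$\Yb\to1$ and, by the Glivenko--Cantelli theorem,
$\max_j|U_{(j)}-j/n|\to0$, where $U_{(j)}=1-e^{-Y_{(j)}}$. Then
\eqref{ordered} gives $x_{(\lceil nt\rceil)}\to\phi(t)$ for $0<t<1$.
Taking $t$ on either side of $\xi$, we obtain almost surely
\begin{equation}\label{Jlim}
\frac Jn\to\xi\,,\qquad\text{and hence}\qquad
\beta_nY_{(J)}\to b:=\beta\log\frac1{1-\xi}=x-\alpha\xi>0\,.
\end{equation}
In view of \eqref{gap} and $\lambda/(1+\lambda)=\alpha f_\alpha(x)$, it
remains to prove that
\begin{equation}\label{goal}
\Pe[Z_J>z]\to\frac{1+\lambda+z}{1+\lambda}\,e^{-z}
\qquad\text{for all } z\geq0.
\end{equation}

Put $b_j:=x-(j-1)\epsilon_n$ and, when $b_j>0$,
$T_j:=n\beta_nY_{(j)}/b_j$. By \eqref{Jlim}, $T_J/n\to1$ almost surely.
We may therefore choose deterministic $\eta_n\to0$ so slowly that, with
\[
I_n:=\{j:|j/n-\xi|\leq\eta_n\},\qquad A_j:=\{|T_j/n-1|\leq\eta_n\},
\]
the disjoint events $\{J=j\}\cap A_j$, $j\in I_n$, have total probability
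$1-o(1)$. From now on $n$ is large and $j\in I_n$. All error terms have
deterministic bounds that are uniform in $j$, apart from the displayed
dependence on $Z_j$. In particular $b_j$ and $b_{j+1}$ are both $b+o(1)$.

By \eqref{ordered}, $J=j$ exactly when $T_j\leq n\Yb<T_{j+1}$. On $A_j$,
this interval has length
\begin{equation}\label{length}
\Delta_j:=T_{j+1}-T_j
=\frac1{b_{j+1}}\Big(\epsilon_nT_j+\frac{n\beta_n}{n-j}Z_j\Big)
=(1+o(1))\,\frac{\alpha}{\lambda b}\,(\lambda+Z_j).
\end{equation}
Let $\gamma_j$ be the density on $\R$ of $Z_{j+1}+\dots+Z_{n-1}$. Its
characteristic function is $(1-it)^{-m}$ with $m=n-1-j$, so by Fourier
inversion
\[
\sup|\gamma_j'|\leq\frac1{2\pi}\int_\R\frac{|t|\,\di t}{(1+t^2)^{m/2}}
=\frac1{\pi(m-2)}=\bigoh(1/n).
\]
Set $V_j:=T_j-(Z_0+\dots+Z_{j-1})$. Since $Y_{(j)}=\sum_{k<j}Z_k/(n-k)$,
both $V_j$ and $A_j$ are determined by $Z_0,\dots,Z_{j-1}$, and are
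therefore independent of $Z_j$. Recalling that $n\Yb=\sum_kZ_k$, we have
on $A_j$
\[
\Pe[J=j\,|\,Z_0,\dots,Z_j]
=\int_0^{\Delta_j}\gamma_j(V_j-Z_j+u)\,\di u
=\Delta_j\,\gamma_j(V_j)+\bigoh\Big(\frac{(1+Z_j)^2}{n}\Big).
\]
Multiply by $\one_{A_j}\one_{Z_j>z}$, insert \eqref{length}, take
expectations, and sum over the $o(n)$ indices in $I_n$. Because
$\Ee[(\lambda+Z_j)\one_{Z_j>z}]=(1+\lambda+z)e^{-z}$, the result is
\[
\Pe[Z_J>z]=(1+o(1))\,K_n\,(1+\lambda+z)e^{-z}+o(1),\qquad
K_n:=\frac{\alpha}{\lambda b}\sum_{j\in I_n}
\Ee\big[\one_{A_j}\gamma_j(V_j)\big].
\]
The number $K_n$ does not depend on $z$. Taking $z=0$ shows that
$K_n\to1/(1+\lambda)$, and \eqref{goal} follows.
\end{proof}

\begin{remark}
The exclusion factor in the kinetic equation of \cite[Section~4]{CW} is
computed from an average over many consecutive gaps, each counted once.
The law relevant there is the one in (ii), so (iii) calls for no change
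in that factor.
\end{remark}

\section{Chaotic sequences out of equilibrium}
\label{sec:general}

The general result from which chaos in equilibrium is deduced in
\cite{CW}, Theorem~3.5 there, also serves to construct chaotic initial
data. We keep the quantile function of that paper, together with its mean
and variance. The estimates at high energies are replaced by Scheff\'e's
argument~\cite{Scheffe1947}.

\begin{thm}[Carlen and Wennberg]
Let $w$ be a probability density on $[0,1]$, continuous on $[0,1[$. For
each $n$ let $z_1,\dots,z_n$ be non-negative random variables with sum
$1$. Assume that for every $\xi_*<1$, uniformly over distinct
$j,k<n\xi_*$,
\begin{equation}\label{pre}
n\Ee[z_j]=w(j/n)+o(1),\qquad {\rm Var}[z_j]=o(n^{-1}),\qquad
{\rm Cov}[z_j,z_k]=o(n^{-2}).
\end{equation}
Define
\[
x_j:=\beta_n\sum_{k=1}^j\frac{n\,z_k}{n+1-k}+(j-1)\epsilon_n\,,\qquad
\phi_w(\xi):=\beta\int_0^\xi\frac{w(t)}{1-t}\,\di t+\alpha\xi\,,
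\]
and let $g=1/(\phi_w'\circ\phi_w^{-1})$ on $\phi_w([0,1[)$ and $g=0$
elsewhere. Then the empirical distribution $\mu_n$ of $x_1,\dots,x_n$
satisfies $\Ee\,W_1(\mu_n,g\,\di x)\to0$.
\end{thm}

\begin{proof}
The non-negative functions $\psi_n(\xi):=x_{\lceil n\xi\rceil}$ and
$\phi_w$ push Lebesgue measure on $]0,1[$ forward to $\mu_n$ and
$g\,\di x$. Exchanging the order of summation and of integration shows
that their integrals are $\beta_n+\alpha_n/2=1$ and $\beta+\alpha/2=1$.
Hence
\begin{equation}\label{scheffe}
\Ee\,W_1(\mu_n,g\,\di x)\leq\Ee\int_0^1|\phi_w-\psi_n|\,\di\xi
=2\int_0^1\Ee\big[(\phi_w-\psi_n)_+\big]\,\di\xi\,.
\end{equation}
Fix $\xi\in\,]0,1[$. The coefficients of the $z_k$ in $\psi_n(\xi)$ are at
most $1/(1-\xi)$. By \eqref{pre}, ${\rm Var}[\psi_n(\xi)]\to0$, and
$\Ee[\psi_n(\xi)]\to\phi_w(\xi)$ by convergence of Riemann sums. The last
integrand in \eqref{scheffe} thus tends to zero pointwise. It is bounded
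by the integrable function $\phi_w$, so dominated convergence completes
the proof.
\end{proof}

\end{document}
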